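\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\XX}{\mathbf X}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[]{Stability of non-proper smooth maps \\ is not a Borel property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58K25; 57R45; 03E15}
\keywords{Stable map, non-proper map, the Whitney topology, homotopy stability, Borel set}

\begin{document}

\begin{abstract}
Suppose $n>p\ge 3$. We prove that the smooth maps $\IR^n\to\IR^p$ which are stable with respect to the Whitney $C^\infty$-topology do not form a Borel subset of the Fr\'echet space $C^\infty(\IR^n,\IR^p)$. Thus in these dimensions Mather's characterization of stable proper maps has no Borel extension to non-proper maps, not even to fold maps whose singular set is properly embedded in the target. The same holds for topological stability. We also construct a stable map $\IR^n\to\IR^p$ which is not homotopy stable: it has a compactly supported deformation that no continuous family of homeomorphisms trivializes.
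\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem of recognizing stable maps among smooth maps that need not be proper. Suppose $N$ and $P$ are smooth manifolds without boundary. Two smooth maps $f,g:N\to P$ are {\em equivalent} if $g\circ\Phi=\varphi\circ f$ for some diffeomorphisms $\Phi$ of $N$ and $\varphi$ of $P$. The map $f$ is {\em stable} if it has a neighborhood in the Whitney $C^\infty$-topology consisting of maps equivalent to $f$. Allowing $\Phi$ and $\varphi$ to be homeomorphisms, we get the notions of {\em topological equivalence} and {\em topological stability}. We denote by $\Sigma(f)$ the set of critical points of $f$.

For proper maps the problem was solved by J.~Mather \cite{M2,M5}: stability is equivalent to infinitesimal stability, and also to local stability, which is a condition on finite jets at finite sets of points. Mather showed by examples that this fails for non-proper maps, and the characterization of stability in general has remained open (see the introductions of \cite{dPV} and \cite{Hayano}, and \cite{dPW} for background).

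Several parts of the problem have been settled. An arbitrary map $f$ is infinitesimally stable if and only if it is locally stable and $f|_{\Sigma(f)}$ is proper \cite{M5}. A.~Dimca \cite{Dimca} characterized the stable functions $\IR\to\IR$. A.~du Plessis and H.~Vosegaard \cite{dPV} characterized the maps that are both strongly and infinitesimally stable, using the notion of quasi-properness. K.~Hayano \cite{Hayano} proved that a Morse function with distinct critical values is stable if it is locally trivial at infinity at each critical value.

Local stability, properness on $\Sigma(f)$, quasi-properness and Dimca's condition can all be expressed by countably many logical operations applied to conditions on jets over compact sets. Any condition of this kind defines a Borel subset of the Polish space $C^\infty(\IR^n,\IR^p)$ with the compact-open $C^\infty$-topology. We show that no such condition characterizes stability. Let $\LO$ denote the compact space of linear orders on the set $\omega=\{0,1,2,\dots\}$.

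\begin{theorem}\label{thm_main}
Suppose $n>p\ge3$. There is a map $\LO\to C^\infty(\IR^n,\IR^p)$, $L\mapsto f_L$, continuous for the compact-open $C^\infty$-topology, with the following properties.
\begin{enumerate}
\item Each $f_L$ has only fold singularities, and $f_L|_{\Sigma(f_L)}$ is a closed embedding. In particular, $f_L$ is infinitesimally stable.
\item If $L$ is not a well-order, then $f_L$ is stable. In fact, the maps equivalent to $f_L$ fill a neighborhood of $f_L$ in the Whitney $C^2$-topology.
\item If $L$ is a well-order, then there is a compactly supported smooth map $\xi:\IR^n\to\IR^p$ such that $f_L+s\xi$ is not topologically equivalent to $f_L$ for any sufficiently small $s\ne0$.
\end{enumerate}
\end{theorem}

The well-orders do not form an analytic subset of $\LO$ (Theorem~\ref{thm_WO} in Section 2). This gives:

\begin{corollary}\label{cor_Borel}
For $n>p\ge 3$ the set of stable maps is not a Borel subset of $C^\infty(\IR^n,\IR^p)$, and it is not even coanalytic. The same is true for the set of topologically stable maps.
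\end{corollary}

By (2) and (3), the corollary is unaffected if the Whitney $C^\infty$-topology is replaced by the very strong topology or by the Whitney $C^k$-topology with $k\ge2$.

One may still hope for a criterion that asks for the existence of complete vector fields, or of trivializations at infinity. The natural candidate is {\em homotopy stability}: every smooth deformation $f_s$ of $f$ which is constant outside a compact set should be trivialized, for small $s$, by isotopies of $N$ and $P$. For compact $N$ this is equivalent to stability \cite[Chapter V]{GG}. Our second result shows that in general it is not a consequence of stability.

\begin{theorem}\label{thm_homotopy}
For $n>p\ge3$ there are a stable map $f:\IR^n\to\IR^p$ and a compactly supported smooth map $\xi:\IR^n\to\IR^p$ with the following property. For no $s_0>0$ do there exist homeomorphisms $\Phi_s$ of\/ $\IR^n$ and $\varphi_s$ of\/ $\IR^p$, $0\le s\le s_0$, such that
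$$(f+s\xi)\circ\Phi_s=\varphi_s\circ f,\qquad \varphi_0=\id,$$
and $s\mapsto\varphi_s(q)$ is continuous for each $q\in\IR^p$.
\end{theorem}

Both theorems come from one construction. We cut slits in the source of a standard fold map so that its fibers change over a countable dense family of disjoint half-planes in the target. The only homeomorphism of the target that preserves each half-plane is the identity. Nevertheless, any small motion of the set of critical values is realized by a diffeomorphism that {\em permutes} the half-planes. So the map is stable when the slits are interchangeable, and unstable when they can be told apart. The order $L$ decides which case occurs.

The use of non-Borel sets to rule out a criterion is familiar from ergodic theory \cite{FRW}. Our construction needs $p\ge3$ and $n>p$, and we make no claim about the remaining pairs of dimensions.

\section{Linear orders and compact subsets of the interval}

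In this section we prepare the compact sets that determine the shapes of the slits. We regard $\LO$ as a closed subspace of $2^{\omega\times\omega}$ and write $\WO$ for the set of well-orders in $\LO$. The following result is classical \cite[Theorem 27.12]{Kechris}.

\begin{theorem}[Lusin--Sierpi\'nski]\label{thm_WO}
The set $\WO$ is a complete coanalytic subset of\/ $\LO$. In particular, it is not analytic.
\end{theorem}

Let $\IN=\{1,2,\dots\}$. Denote by $\K$ the space of compact nowhere dense sets $X\subset[0,1]$ containing $0$ and $1$, with the Hausdorff metric. Two sets in $\K$ are {\em similar} if there is an increasing bijection between them. For $X\in\K$ let $X^+$ be the topological sum of $X$ and two isolated points. The next lemma rests on a well-known property of powers with an ill-founded exponent (cf.\ \cite{Harrison}).

\begin{lemma}\label{lem_orders}
There are continuous maps $X_j:\LO\to\K$, $j\in\IN$, such that
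\begin{itemize}
\item[(1)] if $L\notin\WO$, then the sets $X_j(L)$, $j\in\IN$, are all similar;
\item[(2)] if $L\in\WO$, then the spaces $X_j(L)^+$, $j\in\IN$, are pairwise non-homeomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
For $W\subset\omega$ let $S(W)$ be the set of finitely supported functions $W\to\omega$. Given $L\in\LO$, we compare two such functions by their values at the $L$-largest point where they differ. Let $\Lambda_j(L)$ be the set $S_j=\{1,\dots,j\}\times S(\omega)$ with the lexicographic order, the first coordinate being the dominant one.

Fix a probability measure $\mu$ on the countable set $S_j$ that gives positive mass to each point, and put
$$X_j(L)=\{\mu(I): I \text{ is an initial segment of }\Lambda_j(L)\}.$$
Here $\emptyset$ and $S_j$ count as initial segments. The set $X_j(L)$ is the complement in $[0,1]$ of the disjoint open intervals $\big(\mu\{\lambda':\lambda'<\lambda\},\ \mu\{\lambda':\lambda'\le\lambda\}\big)$, $\lambda\in S_j$, whose total length is $1$. Hence $X_j(L)\in\K$. As an ordered set it is isomorphic to the set of initial segments of $\Lambda_j(L)$.

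Let $S\subset S_j$ be finite with $\mu(S)>1-\varepsilon$. If $L'$ is close to $L$, then $\Lambda_j(L)$ and $\Lambda_j(L')$ induce the same order on $S$. Every initial segment of one of them then has the same trace on $S$ as some initial segment of the other. So $X_j(L)$ and $X_j(L')$ are $\varepsilon$-close, and $X_j$ is continuous.

(1) Let $W$ be the largest well-ordered initial segment of $L$. Its complement $W'$ is non-empty and has no least element. The order $\Lambda_j(L)$ is the lexicographic product of $R_j=\{1,\dots,j\}\times S(W')$ and $S(W)$. The order $S(W')$ has a least element and no greatest one. It is dense: if $\lambda<\lambda'$, then adding $1$ to $\lambda$ at a point of $W'$ below both supports gives an element between them. Consequently $R_j$ is a countable dense order with a least element and no greatest one. By Cantor's theorem its type does not depend on $j$. So the orders $\Lambda_j(L)$ are all isomorphic.

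(2) If $L$ has order type $\vartheta$, then $\vartheta\ge\omega$ and $X_j(L)$ is homeomorphic to the ordinal $\omega^\vartheta\cdot j+1$. Hence the $\vartheta$-th Cantor--Bendixson derivative of $X_j(L)^+$ has exactly $j$ points.
\end{proof}

\section{Countable dense sets and Slit Lemma}

Here we collect three ways of producing diffeomorphisms. The first is the openness of the set of diffeomorphisms in the Whitney $C^1$-topology \cite[Chapter 2, Theorem 1.7]{Hirsch}.

\begin{theorem}\label{thm_open}
For any open set $U\subset\IR^n$ there is a continuous function $\varepsilon:U\to(0,\infty)$ such that every smooth map $\Phi:U\to\IR^n$ with $|\Phi-\id|+\|D\Phi-I\|<\varepsilon$ on $U$ is a diffeomorphism of $U$ onto itself.
\end{theorem}

The second is a variant of the countable dense homogeneity of Euclidean spaces, which goes back to Cantor, Brouwer and Fr\'echet (see \cite{HvM}). It is proved by the usual back-and-forth method. We write the points of $\IR\times\IR^{d}$, $d\ge1$, as $(x,z)$.

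\begin{lemma}\label{lem_cdh}
Suppose $(D_1,D_2)$ and $(D_1',D_2')$ are pairs of disjoint countable dense subsets of\/ $\IR\times\IR^{d}$, and the coordinate $z$ is injective on $D_1\cup D_2$ and on $D_1'\cup D_2'$. Then there is a diffeomorphism of the form
$$\Psi(x,z)=(x+\alpha(z),\gamma(z))$$
such that $\Psi(D_1)=D_1'$ and $\Psi(D_2)=D_2'$.
\end{lemma}

\begin{proof}
We construct maps $\Psi_0=\id$ and $\Psi_k(x,z)=\Psi_{k-1}(x,z)+\beta_k(z)d_k$, where $\beta_k$ is a compactly supported smooth function and $d_k\in\IR\times\IR^d$. We require that the derivatives of $\beta_kd_k$ of orders $0,\dots,k$ have norm at most $2^{-k-1}$. Then the maps $\Psi_k$ converge to a smooth map $\Psi$. Each of the maps $\Psi_k$ and $\Psi$ differs from the identity by a $\frac12$-Lipschitz map, so it is a diffeomorphism of the required form.

Together with $\Psi_k$ we choose finite sets $\emptyset=S_0\subset S_1\subset\cdots$ in $D_1\cup D_2$ such that $\Psi_k(S_k\cap D_i)\subset D_i'$ for $i=1,2$ and $\beta_{k}=0$ on $z(S_{k-1})$. Enumerate the sets $D_1\cup D_2$ and $D_1'\cup D_2'$.

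For odd $k$, let $q$ be the first point of $D_1\cup D_2$ outside $S_{k-1}$, say $q\in D_i$. Since $z(q)\notin z(S_{k-1})$, we can take $\beta_k$ equal to $1$ at $z(q)$ and to $0$ on $z(S_{k-1})$. Then we choose $q'\in D_i'$ so close to $\Psi_{k-1}(q)$ that $d_k=q'-\Psi_{k-1}(q)$ satisfies the required bound.

For even $k$, let $q'$ be the first point of $D_1'\cup D_2'$ outside $\Psi_{k-1}(S_{k-1})$, say $q'\in D_i'$, and put $q_0=\Psi_{k-1}^{-1}(q')$. We have $z(q')\notin z(\Psi_{k-1}(S_{k-1}))$, and $z\circ\Psi_{k-1}$ depends only on $z$. Therefore $z(q_0)\notin z(S_{k-1})$. Take $\beta_k$ equal to $1$ near $z(q_0)$ and to $0$ on $z(S_{k-1})$. Then choose $q\in D_i$ so close to $q_0$ that $\beta_k(z(q))=1$ and $d_k=q'-\Psi_{k-1}(q)$ satisfies the required bound.

In both cases put $S_k=S_{k-1}\cup\{q\}$. Then $\Psi(q)=\Psi_k(q)=q'$, and every point of the four sets is eventually matched.
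\end{proof}

The last lemma says that slits lying over disjoint closed sets can be rearranged in an arbitrary order. The family of closed sets is not assumed to be locally finite.

\begin{lemma}[Slit Lemma]\label{lem_slit}
Suppose $P_j$, $j\in\IN$, are pairwise disjoint closed subsets of a Euclidean space $B$, $\nu$ is a permutation of\/ $\IN$, and $Y_j,X_j\in\K$ are similar for each $j$. Consider the closed subsets
$$C=\bigcup_{j\in\IN}P_j\times(3\nu(j)+Y_j)\quad\text{and}\quad C'=\bigcup_{j\in\IN}P_j\times(3j+X_j)$$
of $B\times\IR$. There is a diffeomorphism $H:(B\times\IR)\setminus C\to(B\times\IR)\setminus C'$ which preserves the coordinate in $B$ and is the identity on $B\times(-\infty,2]$.
\end{lemma}

\begin{proof}
Extend an increasing bijection $Y_j\to X_j$ affinely over the gaps of $Y_j$ to a homeomorphism $h_j$ of $[0,1]$, and let $h_j'$ be its inverse. Extend both functions to $\IR$ by $0$ on the left and by $1$ on the right. Choose a smooth function $\delta_j:B\to[0,\frac14]$ with zero set $P_j$, and a smooth probability density $\rho$ supported in $[-1,1]$. Put
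$$\tilde h_j(b,u)=\int h_j(u-\delta_j(b)\tau)\,\rho(\tau)\,d\tau .$$
This function is continuous and non-decreasing in $u$. It equals $0$ for $u\le-\frac14$, equals $1$ for $u\ge\frac54$, and equals $h_j(u)$ for $b\in P_j$. It is smooth outside $P_j\times Y_j$: for $b\notin P_j$ it is a convolution with a smooth kernel, and near a point $(b,u)$ with $b\in P_j$ and $u\notin Y_j$ we can differentiate under the integral sign. In the same way $h_j'$ gives a function $\tilde h_j'$ which is smooth outside $P_j\times X_j$.

Take smooth functions $\kappa_j:B\to[0,1]$ equal to $1$ on $P_j$ and to $0$ on $P_1\cup\dots\cup P_{j-1}$. Take also a smooth non-decreasing function $\eta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Define non-negative smooth functions $E_j,E_j'$ on $B$ recursively by
$$E_j=3j+\sum_{i<j}\kappa_i(1+E_i'),\qquad E_j'=3\nu(j)+\sum_{i<j,\ \nu(i)<\nu(j)}\kappa_i(1+E_i),$$
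and put
\begin{align*}
A(b,u)&=u+\sum_{j\in\IN}\kappa_j(b)\big[\tilde h_j(b,u-3\nu(j))+E_j(b)\,\eta(u-3\nu(j))\big],\\
A'(b,u)&=u+\sum_{j\in\IN}\kappa_j(b)\big[\tilde h'_j(b,u-3j)+E'_j(b)\,\eta(u-3j)\big].
\end{align*}
Both sums are locally finite. For fixed $b$ their terms are continuous, non-decreasing in $u$, and zero for $u\le2$. Hence $\hat A(b,u)=(b,A(b,u))$ is a bijection of $B\times\IR$ which is the identity for $u\le 2$. Outside $C$ the function $A$ is smooth and $\partial A/\partial u\ge1$, so $\hat A$ is a local diffeomorphism there. The same holds for $\hat A'(b,u)=(b,A'(b,u))$ and $C'$.

Let $b\in P_j$ and $s\in[0,1]$. In $A(b,3\nu(j)+s)$ the terms with index $i>j$ vanish because $\kappa_i(b)=0$. A term with index $i<j$ equals $\kappa_i(b)(1+E_i(b))$ if $\nu(i)<\nu(j)$, and vanishes otherwise. Computing $A'$ in the same way, we obtain
$$A(b,3\nu(j)+s)=s+h_j(s)+E_j(b)+E_j'(b)=A'(b,3j+h_j(s)).$$
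Therefore $\hat A(C)=\hat A'(C')$, and the restriction of $(\hat A')^{-1}\circ\hat A$ is the required diffeomorphism.
\end{proof}

\section{Fold maps with slits}

Suppose $n>p\ge3$ and put $m=n-p+1\ge2$. We use the coordinates
$$(x,z,w)\in\IR\times\IR^{p-2}\times\IR^m=\IR^n,\qquad (x,y,z)\in\IR\times\IR\times\IR^{p-2}=\IR^p,$$
and write $v=(x,z)$ and $w=(w_1,w_2,w')$. The component $w'$ is absent if $m=2$. Let $Q(w)=w_1w_2+|w'|^2$. Each smooth function $\psi$ on $\IR^{p-1}$ defines a fold map
$$F_\psi:\IR^n\to\IR^p,\qquad F_\psi(x,z,w)=\big(x,\ x+\psi(x,z)+Q(w),\ z\big).$$
Its critical set is $\{w=0\}$, and $F_\psi$ embeds this set onto the hypersurface $\Delta_\psi=\{y=x+\psi(x,z)\}$. Note that
\begin{equation}\label{eq_chart}
(F_\psi,w',w_1):\{w_1>0\}\longrightarrow \IR^p\times\IR^{m-2}\times(0,\infty)
\end{equation}
is a diffeomorphism.

Fix points $(a_j,z_j)\in\IR\times\IR^{p-2}$, $j\in\IN$, such that the $z_j$ are pairwise distinct and both sets
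$$D_1=\{(a_j,z_j):j\text{ is odd}\},\qquad D_2=\{(a_j,z_j):j\text{ is even}\}$$
are dense. This is possible because $p\ge3$. Consider the pairwise disjoint closed half-planes in $\IR^p$
$$\Pi_j=\{z=z_j,\ x\ge a_j\}\ \ (j\text{ odd}),\qquad \Pi_j=\{z=z_j,\ y\ge a_j\}\ \ (j\text{ even}),$$
and let $\Pi$ be their union. For a sequence $\XX=(X_j)_{j\in\IN}$ in $\K$ we define
$$C_\psi=\bigcup_{j\in\IN}\{F_\psi\in\Pi_j,\ w'=0,\ w_1\in3j+X_j\},\qquad U_\psi=\IR^n\setminus C_\psi,\qquad f_\psi=F_\psi|_{U_\psi}.$$
The set $C_\psi$ is closed and lies in $\{w_1\ge3\}$. The subscript $0$ refers to the function $\psi=0$.

The main theorems follow from the next three propositions.

\begin{proposition}\label{prop_stable}
The map $f_0$ has a neighborhood $\U$ in $C^\infty(U_0,\IR^p)$, for the Whitney $C^2$-topology, with the following properties.
\begin{itemize}
\item[(1)] For each $g\in\U$ there are a smooth function $\psi$ with $|\partial\psi/\partial x|\le\frac12$ and a diffeomorphism $\Xi:U_0\to U_\psi$ such that $g=f_\psi\circ\Xi$.
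\item[(2)] If the sets $X_j$, $j\in\IN$, are all similar, then each $g\in\U$ is equivalent to $f_0$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop_rigid}
Let $\U$ be as in Proposition~\ref{prop_stable}. Below, $\Phi,\Phi_s$ denote homeomorphisms of $U_0$, and $\varphi,\varphi_s$ denote homeomorphisms of\/ $\IR^p$.
\begin{itemize}
\item[(1)] Suppose the spaces $X_j^+$ are pairwise non-homeomorphic. If $g\in\U$ and $g\circ\Phi=\varphi\circ f_0$, then $\varphi=\id$ and the set of critical values of $g$ is $\Delta_0$.
\item[(2)] Suppose $g_s\in\U$ and $g_s\circ\Phi_s=\varphi_s\circ f_0$ for $0\le s\le s_0$. If $\varphi_0=\id$ and $s\mapsto\varphi_s(q)$ is continuous for each $q$, then for all $s$ we have $\varphi_s=\id$ and the set of critical values of $g_s$ is $\Delta_0$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop_straight}
For each $\XX\in\K^\IN$ there is a diffeomorphism $J_\XX:\IR^n\to U_0$ such that the map $\K^\IN\to C^\infty(\IR^n,\IR^n)$, $\XX\mapsto J_\XX$, is continuous for the compact-open $C^\infty$-topology.
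\end{proposition}

\begin{proof}[\bf Proof of Theorems~\ref{thm_main} and \ref{thm_homotopy}]
Composition with $J_\XX$ preserves the Whitney topologies, compactness of supports and both notions of equivalence. So we may argue with $f_0$ on $U_0$ in place of $f_0\circ J_\XX$.

Let $\beta$ be a smooth function with compact support in $\{w_1<1\}$ which equals $1$ near the origin, and put $\xi=(0,\beta,0)$. For small $s$ we have $f_0+s\xi\in\U$. The origin is a critical point of this map, and for $s\neq 0$ its value $(0,s,0)$ does not lie in $\Delta_0$.

For Theorem~\ref{thm_main}, take the sequence $\XX=(X_j(L))_{j\in\IN}$ of Lemma~\ref{lem_orders} and put $f_L=F_0\circ J_\XX$. This map depends continuously on $L$. Assertion (1) holds by construction, together with Mather's criterion for infinitesimal stability recalled in Section 1. Assertion (2) follows from Lemma~\ref{lem_orders}\,(1) and Proposition~\ref{prop_stable}\,(2). Assertion (3) follows from Lemma~\ref{lem_orders}\,(2) and Proposition~\ref{prop_rigid}\,(1).

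For Theorem~\ref{thm_homotopy}, take $X_j=\{0,1\}$ for all $j$. Then $f_0$ is stable by Proposition~\ref{prop_stable}\,(2). By Proposition~\ref{prop_rigid}\,(2) the deformation $f_0+s\xi$ has no trivialization of the stated kind.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop_stable}]
(1) In this part we use the linear coordinates $(v,y-x)$ on $\IR^p$, so that $F_\psi=(v,\psi(v)+Q(w))$. Fix a smooth function $\chi:\IR\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.

(i) First we remove the perturbation near the slits. Write $g=(v+e,\,Q+r)$ with smooth maps $e:U_0\to\IR^{p-1}$ and $r:U_0\to\IR$, and put
$$\Phi(v,w)=\Big(v+e(v,w),\ w_1,\ w_2+\frac{\chi(w_1)}{w_1}\,r(v,w),\ w'\Big).$$
By Theorem~\ref{thm_open}, $\Phi$ is a diffeomorphism of $U_0$ whenever $g$ lies in a suitable Whitney $C^1$-neighborhood of $f_0$. Since $Q\circ\Phi=Q+\chi(w_1)r$, we have
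$$g=G\circ\Phi,\qquad\text{where}\quad G=(v,Q+k),\quad k=\big((1-\chi(w_1))\,r\big)\circ\Phi^{-1}.$$
The map $\Phi$ preserves $w_1$, so $k$ vanishes for $w_1\ge1$. Extending $k$ by zero, we regard $k$ and $G$ as smooth maps on $\IR^n$.

Suppose $e$, $r$ and their derivatives of orders $1$ and $2$ are bounded by a small constant. Then $D\Phi-I$ and $D^2\Phi$ are uniformly small, and by the chain rule
$$|k|\le\tfrac12,\qquad\|Dk\|\le\tfrac12,\qquad\|D^2k\|\le\tfrac12\qquad\text{on }\IR^n.$$
Let $\U$ be a Whitney $C^2$-neighborhood of $f_0$ on which all of the above holds.

(ii) Next we bring $G$ to normal form by Moser's path method \cite{Moser}. Put $Q_s(v,w)=Q(w)+sk(v,w)$ for $s\in[0,1]$. The eigenvalues of the Hessian of $Q$ have modulus at least $1$. Hence for fixed $(s,v)$ the map $T=\nabla_wQ_s(v,\cdot)$ is a diffeomorphism of $\IR^m$ with $\|DT^{-1}\|\le2$, and $T^{-1}$ depends smoothly on $(s,v)$. Put
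$$w^*=w^*(s,v)=T^{-1}(0),\qquad\psi_s(v)=Q_s(v,w^*).$$
Since $w^*$ is a critical point of $Q_s(v,\cdot)$, we have
$$\psi_0=0,\qquad\frac{\partial\psi_s}{\partial s}=k(v,w^*),\qquad\frac{\partial\psi_s}{\partial x}=s\,\frac{\partial k}{\partial x}(v,w^*).$$
In particular, $\psi=\psi_1$ satisfies $|\partial\psi/\partial x|\le\frac12$.

We look for a time-dependent vector field $\zeta_s$, with components only in the $w$-directions, such that
\begin{equation}\label{eq_moser}
\langle\nabla_wQ_s,\zeta_s\rangle=k(v,w^*)-k(v,w).
\end{equation}
Integrating $dk$ along the path $\tau\mapsto T^{-1}(\tau T(w))$ shows that
$$\zeta'_s(v,w)=-\int_0^1\big(DT^{-1}(\tau T(w))\big)^{\mathsf t}\,\nabla_wk\big(v,T^{-1}(\tau T(w))\big)\,d\tau$$
is a smooth solution, and $|\zeta_s'|\le1$. On $\{w_1>1\}$, where $k=0$, there is a second bounded solution $\zeta''_s=w_1^{-1}k(v,w^*)\,\partial/\partial w_2$. Put
$$\zeta_s=(1-\chi(w_1-1))\,\zeta_s'+\chi(w_1-1)\,\zeta_s''.$$
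This field is bounded and satisfies \eqref{eq_moser}. So it generates an isotopy $\Theta_s$ of $\IR^n$, $0\le s\le1$, which preserves $v$, and $(Q_s-\psi_s)\circ\Theta_s$ does not depend on $s$. Thus $G\circ\Theta_1=F_\psi$.

On $\{w_1\ge2\}$ the field $\zeta_s$ is a multiple of $\partial/\partial w_2$. Hence $\Theta_1$ maps this half-space onto itself and preserves $w_1$ and $w'$ there. Since $G=F_0$ on this half-space, $\Theta_1(C_\psi)=C_0$. Therefore $\Xi=\Theta_1^{-1}\circ\Phi$ is a diffeomorphism $U_0\to U_\psi$ with $g=f_\psi\circ\Xi$.

\medskip
(2) By (1) it suffices to treat the maps $f_\psi$ with $|\partial\psi/\partial x|\le\frac12$. We shall find diffeomorphisms $U_0\to U_\psi$ and $\IR^p\to\IR^p$ that carry $f_0$ to $f_\psi$. We return to the coordinates $(x,y,z)$.

(i) We begin with the target. The map $\sigma(x,z)=(x+\psi(x,z),z)$ is a diffeomorphism of $\IR^{p-1}$ which preserves $z$. So Lemma~\ref{lem_cdh} applies to the pairs $(D_1,D_2)$ and $(D_1,\sigma^{-1}(D_2))$. It gives a diffeomorphism $\Psi(x,z)=(x+\alpha(z),\gamma(z))$ with
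$$\Psi(D_1)=D_1,\qquad\sigma(\Psi(D_2))=D_2.$$
Write $\sigma(\Psi(y,z))=(b(y,z),\gamma(z))$. Then $\frac12\le\partial b/\partial y\le\frac32$, and
$$\varphi(x,y,z)=\big(x+\alpha(z),\ b(y,z),\ \gamma(z)\big)$$
is a diffeomorphism of $\IR^p$. It acts on the coordinates $(x,z)$ by $\Psi$ and on the coordinates $(y,z)$ by $\sigma\circ\Psi$, and both actions are increasing in the first variable. Hence $\varphi$ permutes the half-planes: there is a permutation $\nu$ of $\IN$ such that $\varphi(\Pi_{\nu(j)})=\Pi_j$ for all $j$.

(ii) Now we lift $\varphi$ to the source. We have $b(y,z)-b(x,z)=(y-x)\,\lambda(x,y,z)$ for a smooth function $\lambda$ with values in $[\frac12,\frac32]$. Put
$$\tilde\varphi(v,w)=\big(\Psi(v),\ w_1,\ \lambda w_2,\ \sqrt\lambda\,w'\big),\qquad\text{where }\lambda=\lambda(F_0(v,w)).$$
If $y=x+Q(w)$, then the $y$-coordinate of $F_\psi(\tilde\varphi(v,w))$ equals $b(x,z)+\lambda\,Q(w)=b(y,z)$. Hence
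$$F_\psi\circ\tilde\varphi=\varphi\circ F_0.$$
The map $\tilde\varphi$ is a diffeomorphism of $\IR^n$. Its inverse is
$$(v,w)\mapsto\big(\Psi^{-1}(v),\ w_1,\ w_2/\lambda,\ w'/\sqrt\lambda\big),\qquad\text{where }\lambda=\lambda\big(\varphi^{-1}(F_\psi(v,w))\big).$$
Since $\tilde\varphi$ preserves the function $w_1$ and the set $\{w'=0\}$,
$$\tilde\varphi(C_0)=\bigcup_{j\in\IN}\{F_\psi\in\Pi_j,\ w'=0,\ w_1\in3\nu(j)+X_{\nu(j)}\}.$$

(iii) It remains to put the slits back in their places. Apply Lemma~\ref{lem_slit} with
$$B=\IR^p\times\IR^{m-2},\qquad P_j=\Pi_j\times\{0\},\qquad Y_j=X_{\nu(j)}.$$
Transport the resulting diffeomorphism to $\{w_1>0\}$ by the chart \eqref{eq_chart}, and extend it by the identity over $\{w_1\le0\}$. We obtain a diffeomorphism $H:\tilde\varphi(U_0)\to U_\psi$ with $F_\psi\circ H=F_\psi$. Then $f_\psi\circ(H\circ\tilde\varphi)=\varphi\circ f_0$, as required.
\end{proof}

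Before proving Proposition~\ref{prop_rigid} we examine what a topological equivalence can do to the half-planes.

\begin{lemma}\label{lem_fibers}
Suppose $\Phi:U_0\to U_\psi$ and $\varphi:\IR^p\to\IR^p$ are homeomorphisms with $f_\psi\circ\Phi=\varphi\circ f_0$. Then the following hold.
\begin{itemize}
\item[(1)] $\varphi(\Delta_0)=\Delta_\psi$ and $\varphi(\Pi\setminus\Delta_0)=\Pi\setminus\Delta_\psi$.
\item[(2)] If $q\in\Pi_i\setminus\Delta_0$ and $\varphi(q)\in\Pi_j$, then $X_i^+$ and $X_j^+$ are homeomorphic.
\item[(3)] If $\varphi(\Pi_j\setminus\Delta_0)\subset\Pi_j$ for all $j$, then $\varphi=\id$ and $\psi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1), (2) The fibers $f_0^{-1}(q)$ and $f_\psi^{-1}(\varphi(q))$ are homeomorphic. The form $Q$ has signature $(m-1,1)$, so the cone $Q^{-1}(0)$ is not a topological manifold at its vertex. Thus $\Delta_\psi$ is exactly the set of points over which the fiber of $f_\psi$ is not a manifold, and $\varphi(\Delta_0)=\Delta_\psi$.

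Over a point outside $\Delta_\psi\cup\Pi$, the fiber of $f_\psi$ is a quadric $Q^{-1}(t)$ with $t\ne0$. Over a point of $\Pi_j\setminus\Delta_\psi$, it is such a quadric with the set $\{w'=0,\ w_1\in3j+X_j\}$, a copy of $X_j$, removed.

Suppose $m\ge3$. The quadric is homeomorphic either to $S^{m-2}\times\IR$ or to the sum of two copies of $\IR^{m-1}$, so it has two ends. A compact totally disconnected set does not separate any connected open subset of a manifold of dimension at least $2$. Hence over a point of $\Pi_j\setminus\Delta_\psi$ the space of ends of the fiber is $X_j^+$. This proves (1) and (2) in this case.

Suppose $m=2$. The quadric consists of the two branches $\{w_1>0\}$ and $\{w_1<0\}$, each parametrized by $w_1$. Over $\Pi\setminus\Delta_\psi$ the fibers have more than two components, which proves (1).

For (2), choose a sequence $q_l\to q$ outside the null set $\Pi\cup\Delta_0$. The map $\Phi$ takes each branch of $f_0^{-1}(q_l)$ onto a branch of $f_\psi^{-1}(\varphi(q_l))$, monotonically in $w_1$. After passing to a subsequence, neither the matching of the branches nor the directions of monotonicity depend on $l$. Every point of $f_0^{-1}(q)$ is the limit of the points of $f_0^{-1}(q_l)$ with the same coordinate $w_1$. So $\Phi$ takes the parts $\{w_1>0\}$ and $\{w_1<0\}$ of $f_0^{-1}(q)$ monotonically onto the two such parts of $f_\psi^{-1}(\varphi(q))$. In both fibers the negative part is connected and the positive part is not. We therefore get a monotone homeomorphism
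$$(0,\infty)\setminus(3i+X_i)\longrightarrow(0,\infty)\setminus(3j+X_j).$$
As $X_i$ is nowhere dense, its points correspond bijectively and monotonically to the cuts of the ordered set of components of $(0,\infty)\setminus(3i+X_i)$ into two non-empty parts. The same holds for $X_j$. Hence there is a monotone bijection $X_i\to X_j$, and it is a homeomorphism.

(3) By (1) and the disjointness of the half-planes, $\varphi(\Pi_j\setminus\Delta_0)=\Pi_j\setminus\Delta_\psi$. Taking closures gives $\varphi(\Pi_j)=\Pi_j$, so $\varphi$ preserves the boundary line of each $\Pi_j$. For odd $j$ these are the lines $\{(x,z)=(a_j,z_j)\}$, and their union is dense in $\IR^p$. Hence $\varphi$ preserves the coordinates $x$ and $z$. The lines with even $j$ show in the same way that $\varphi$ preserves $y$. Thus $\varphi=\id$, and $\Delta_\psi=\Delta_0$ by (1).
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop_rigid}]
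(1) Write $g=f_\psi\circ\Xi$ as in Proposition~\ref{prop_stable}\,(1). The set of critical values of $g$ is $\Delta_\psi$, and Lemma~\ref{lem_fibers} applies to $\Xi\circ\Phi$ and $\varphi$. By its parts (1) and (2) we have $\varphi(\Pi_j\setminus\Delta_0)\subset\Pi_j$ for all $j$. Part (3) now gives $\varphi=\id$ and $\psi=0$.

(2) In the same way, Lemma~\ref{lem_fibers} applies to each $\varphi_s$. Let $q\in\Pi_j\setminus\Delta_0$. The path $s\mapsto\varphi_s(q)$ starts at $q$ and stays in $\Pi$. Its $z$-coordinate is continuous and takes values in the countable set $\{z_i:i\in\IN\}$, so it is constantly $z_j$. The only half-plane at this level is $\Pi_j$. Hence $\varphi_s(q)\in\Pi_j$ for all $s$, and we conclude again by Lemma~\ref{lem_fibers}\,(3).
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop_straight}]
A line parallel to the $x$-axis either misses $C_0$ or meets it in a half-line. This half-line is $\{x\ge a_j\}$ with $j$ odd or $\{x\ge a_j-w_1w_2\}$ with $j$ even, where $w_1\in[3j,3j+1]$. Choose a smooth function $\ell$ on $\IR$ with $\ell\ge|a_j|$ on $[3j,3j+1]$ for each $j$, and put
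$$x_0(w)=-1-(w_1w_2)^2-\ell(w_1).$$
The hypersurface $\{x=x_0(w)\}$ misses $C_0$ for every $\XX$.

Let $(B_l)_{l\in\IN}$ be a base of $\IR^n$ consisting of open balls. Choose smooth functions $\theta_l\ge0$ which are positive exactly on $B_l$ and whose derivatives of orders $0,\dots,l$ are bounded by $2^{-l}$. Then
$$\delta_\XX=\sum_{l\in\IN}\min\{1,\dist(B_l,C_0)\}\,\theta_l$$
is a smooth function $\IR^n\to[0,1]$ with zero set $C_0$. Each coefficient of this series depends on finitely many of the sets $X_j$. It is continuous in them, because $C_0$ is the preimage of $\bigcup_j\Pi_j\times\{0\}\times(3j+X_j)$ under the fixed chart \eqref{eq_chart} with $\psi=0$. So $\delta_\XX$ depends continuously on $\XX$ in the compact-open $C^\infty$-topology.

Let $J_\XX(\tau,z,w)$ be the image of the point $(x_0(w),z,w)$ under the time $\tau$ map of the complete vector field $\delta_\XX\,\partial/\partial x$. For fixed $(z,w)$, the map $\tau\mapsto J_\XX(\tau,z,w)$ is an increasing diffeomorphism of $\IR$ onto the part of the corresponding line that lies in $U_0$. Hence $J_\XX$ is a diffeomorphism of $\IR^n$ onto $U_0$. It is continuous in $\XX$ by the continuous dependence of flows on vector fields.
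\end{proof}

\end{document}
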